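\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\hc}{\mathbf{H}^2_{\mathbb C}}
\newcommand{\hr}{\mathbf{H}^2_{\mathbb R}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Unknotted Menger curves in complex hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_p<\mathbf{PU}(2,1)$ be generated by the complex reflections of order three in the sides of a regular right-angled $p$-gon in a Lagrangian plane. Granier proved that $\Gamma_6$ is convex cocompact with limit set a Menger curve. Kapovich conjectured that this curve is unknotted, that is, ambient isotopic in $S^3$ to the standard Menger sponge. We prove the conjecture. More generally, for every $p\ge 6$ the group $\Gamma_p$ is convex cocompact and its limit set is unknotted. The proof surrounds the limit set by nested handlebodies cut along explicit disks, and applies a new criterion for recognizing the standard embedding of the Menger curve.
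\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A convex cocompact group $\Gamma<\mathbf{PU}(2,1)$ divides $S^3=\partial\hc$ into its limit set $\Lambda$ and its domain of discontinuity $\Omega$. The abstract group determines $\Lambda$ up to homeomorphism, but it does not tell us how $\Lambda$ lies in $S^3$. This question is delicate when $\Lambda$ is a Menger curve. Anderson \cite{An} characterized that curve as an abstract space, but it has inequivalent embeddings in $3$-space; see \cite{Bot,MR}. The \emph{standard} embedding is the sponge $\M=\bigcap M_n$. Here $M_0=[0,1]^3$, and $M_{n+1}$ is obtained by dividing each cube of $M_n$ into $27$ and keeping the $20$ that meet its edges.

The basic hyperbolic groups with Menger curve boundary are the polygon groups
\[
G_{p,3}=\langle a_j,\ j\in\mathbb Z/p \mid a_j^3=[a_j,a_{j+1}]=1\rangle .
\]
Bourdon studied their buildings \cite{Bou1} and realized polygon groups in real hyperbolic spaces \cite{Bou2}; see also \cite{Ka1}. For a complex hyperbolic realization, take a regular right-angled $p$-gon $P\subset\hr\subset\hc$. Send $a_j$ to the complex reflection of order three whose mirror contains the $j$-th side, and call the image $\Gamma_p$. Using a Dirichlet domain, Granier \cite{Gr} proved that this representation is faithful and convex cocompact for $p=6$.

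\begin{conj}[Kapovich {\cite[Conjecture 10.6]{Ka2}}]\label{conj}
Let $\Lambda$ and $\Omega$ be the limit set and the domain of discontinuity of $\Gamma_6$.
\begin{enumerate}[(i)]
\item $\Lambda$ is ambient isotopic to $\M\subset\mathbb R^3\cup\{\infty\}=S^3$.
\item The quotient $\Omega/\Gamma_6$ is hyperbolic.
\end{enumerate}
\end{conj}

Ma and Xie \cite{MX} proved (ii) by identifying the quotient with an orbifold singular along a six-component chain link. To our knowledge, (i) has remained open.

\subsection{Main result of the paper}

\begin{thm}\label{main}
For every $p\ge6$, the representation $G_{p,3}\to\Gamma_p$ is faithful and convex cocompact, and its limit set is ambient isotopic in $S^3$ to the standard Menger sponge. In particular, Conjecture \ref{conj}(i) holds.
\end{thm}

The starting point is an idea of Ma, Xie and Xu \cite{MXX}. They recognize the ideal boundary of a Ford domain as a handlebody of infinite genus by exhibiting disks that cut it into simple pieces. We do this for the whole of $\Omega$, at all scales. The result is a description of $\Lambda$ as an intersection of handlebodies $N_0\supset N_1\supset\cdots$, where $N_{n+1}$ is a neighborhood of a graph drawn on $\partial N_n$.

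Such a description does not yet identify the embedding, because the graph twists around the handles of $N_n$. In complex hyperbolic geometry the twisting cannot be avoided: the normal bundle of a Lagrangian polygon is isomorphic to its tangent bundle, which forces $p-4$ quarter turns for each polygon. We show that the graph has enough meridians to absorb them. It follows that any system of arcs on $\partial N_n$ can be spread out along disjoint paths at a later stage. This is the main hypothesis of our recognition criterion, Theorem \ref{recog}. The back-and-forth scheme in its proof is modelled on the abstract characterizations in \cite{An,Be}, and the position of Menger curves in $3$-space was studied earlier by Bothe \cite{Bot}. We use no results from those papers.

\medskip
\textbf{Outline of the paper}: Section \ref{s:back} contains background and definitions. In Section \ref{s:dom} we construct a fundamental domain for $\Gamma_p$. In Section \ref{s:nest} we describe the handlebodies around the limit set. The recognition criterion is proved in Section \ref{s:rec}, and we check its hypotheses for $\Lambda$ and $\M$ in Section \ref{s:proof}. Section \ref{s:q} lists two questions.

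\section{Background}\label{s:back}

\subsection{The complex hyperbolic plane}
We follow \cite{Go} and use the form $\langle w,w'\rangle=w_1\bar w_1'+w_2\bar w_2'-w_3\bar w_3'$. The points $(z_1,z_2,1)$ identify $\hc\cup S^3$ with the closed unit ball $\mathbb B\subset\mathbb C^2$. The real points of $\hc$ form $\hr$, normalized to have curvature $-1$.

A discrete group is \emph{convex cocompact} if it acts cocompactly on $\hc\cup\Omega$. Its Gromov boundary is then identified with $\Lambda$. Moreover, the translates $gK$ of a compact set $K\subset\Omega$ follow the orbit points $g(0)$ to the boundary, and their diameters decay exponentially in the word length of $g$.

\subsection{Block systems}
Surfaces and $3$-manifolds are tame throughout, and we work with them in the PL category. A \emph{block system} is a handlebody in $S^3$ together with disjoint proper disks, the \emph{gates}, which cut it into balls, the \emph{blocks}. A regular neighborhood of a graph has a block system with one block for each vertex and one gate for each edge.

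A \emph{piece} $V$ is obtained by cutting along some gates and keeping some of the components. Pieces, and blocks in particular, are always regarded as cut open. The copies of gates in $\partial V$ are the \emph{ends} of $V$, and the rest of $\partial V$ is the \emph{frontier} $F(V)$.

A proper surface is \emph{normal} for a regular cell decomposition if it misses the vertices and meets each cell in at most one proper cell of codimension one.

\begin{defn}\label{skel}
A \emph{skeletal sequence} consists of block systems $N_0\supset N_1\supset\cdots$ and regular cell decompositions $K_n$ of $N_n$ such that:
\begin{enumerate}[(S1)]
\item the exterior of $N_0$ is a handlebody, every block has at least two gates, and the largest diameter of a block of $N_n$ tends to $0$;
\item the union of the gates of $N_n$ is normal for $K_n$, and edges that cross the same gate have no common vertex;
\item $N_{n+1}$ is a regular neighborhood of the $1$-skeleton of $K_n$, pushed slightly into the interior of $N_n$. It has the block system of this graph, and it meets the gates of $N_n$ in gates of its own.
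\end{enumerate}
\end{defn}

Each gate of $N_n$ then contains at least two gates of $N_{n+1}$.

Let $\alpha$ be a system of disjoint arcs in $F(V)$ with endpoints on the ends of a piece $V$ of $N_n$. Isotope $\alpha$ in $F(V)$ to lie near the $1$-skeleton of $K_n$; the endpoints may slide. Then push it inward onto the outer side of $N_{n+1}$. We call the resulting system in $F(V\cap N_{n+1})$ a \emph{lift} of $\alpha$. The push sweeps out disjoint rectangles in the complement of $N_{n+1}$.

\section{A fundamental domain for $\Gamma_p$}\label{s:dom}

Fix $p\ge6$ and put $\omega=e^{2\pi i/3}$.

\subsection{The basic estimate}
The side length $\ell$ of $P$ satisfies
\[
c:=\cosh\ell=1+2\cos(2\pi/p)\in[2,3).
\]
Put $s=\sinh \ell$. Lift the vertices of $P$ to real vectors $v_j$ with $\langle v_j,v_j\rangle=-1$ and positive last coordinate, and set $m_j(w)=-\langle w,v_j\rangle$. We say that $v_j$ is \emph{nearest} to $w\in\mathbb B$ if $|m_j(w)|$ is minimal.

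Choose coordinates centered at $v_0$, with $P$ in the positive quadrant and
\[
v_1=(s,0,c),\qquad v_{-1}=(0,s,c),\qquad v_2=(cs,s,c^2).
\]
The rotation of $P$ has characteristic polynomial $x^3-cx^2+cx-1$. Hence
\[
m_0=1,\quad m_1=c-sz_1,\quad m_{-1}=c-sz_2,\quad m_2=cm_1-sz_2,\quad m_3=1+c(m_2-m_1).
\]
The reflection in the side $f=[v_0,v_1]$ is $R_f(z_1,z_2)=(z_1,\omega z_2)$.

\begin{lem}\label{est}
If $w\in\mathbb B$ satisfies $|m_1|\ge1$ and $\Re z_2\le|z_2|/2$, then $|m_j|>1$ for all $j\ne0,1$.
\end{lem}

\begin{proof}
Put $r=|z_2|$ and $\sigma=sr/2$. From $|m_1|\ge 1$ we get
\[
\Re z_1\le \frac{s}{2c}(1+|z_1|^2)\le\frac sc\Big(1-\frac{r^2}2\Big).
\]
The $v_j$ have non-negative coordinates. So $\Re m_j\ge u_j$, where $u_j$ is the value of $m_j$ at the real vector $(\frac sc(1-\frac{r^2}2),\frac r2,1)$. We have
\[
u_0=1,\qquad u_{-1}=c-\sigma,\qquad u_2=1+2\sigma^2-\sigma,\qquad u_3=c-c\sigma+2(c-1)\sigma^2 .
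\]
Thus $u_{-1}>c/2\ge1$ and $u_3\ge c-\frac{c^2}{8(c-1)}>1$. As a function of $j$, the number $u_j$ has the form $A-B\cos(2\pi j/p-\varphi)$. Therefore $\{j:u_j\le1\}$ is a cyclic interval, and it is contained in $\{0,1,2\}$.

It remains to treat $j=2$. If $sr>1$, then $u_2>1$. If $sr<1$, then $|m_2|\ge c-sr>1$. If $sr=1$, both $\Re m_2\ge1$ and $|m_2|\ge c|m_1|-|sz_2|\ge1$ hold. In this case $|m_2|=1$ would force $m_2=1$ and would make $z_2$ a positive multiple of $m_2$, contrary to the hypothesis.
\end{proof}

\subsection{The domain}
The angle around the mirror of $f$ can be measured from $v_0$, as $\arg z_2$, or from $v_1$, as $\arg(z_2/m_1)$. The two differ by $\arg m_1\in(-\pi/2,\pi/2)$, and we interpolate between them. For small $\delta>0$, choose a continuous monotone function $\chi$ that vanishes on $[\delta,\infty)$ and satisfies $\chi(-t)=1-\chi(t)$. With angles taken in $(-\pi,\pi]$, put
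\[
\theta_f=\arg z_2-\chi(\log|m_1|)\arg m_1,\qquad H_f=\{z_2=0\}\cup\{|\theta_f|\ge\pi/3\}.
\]
Define $H_f$ for the other sides by symmetry. Let $D$ be the closure of $\mathbb B\setminus\bigcup_f H_f$.

\begin{lem}\label{adj}
Let $\delta$ be small enough.
\begin{enumerate}[(i)]
\item On $H_f$ we have $|m_j|>e^\delta\min(|m_0|,|m_1|)$ for $j\ne0,1$.
\item $H_f\cap H_{f'}=\emptyset$ for distinct non-adjacent sides $f,f'$.
\item For $f'=[v_0,v_{-1}]$, a point of $H_f$ lies in $H_{f'}$ if and only if $z_1=0$ or $|\arg z_1|\ge\pi/3$. Near such a point, $\theta_f=\arg z_2$ and $\theta_{f'}=\arg z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point of $H_f$ off the mirror, at least one of the two measured angles has absolute value at least $\pi/3$. Up to exchanging $v_0$ and $v_1$, we therefore have $\Re z_2\le|z_2|/2$ and $|m_1|\ge e^{-\delta}$ on $H_f$. Now (i) follows from Lemma \ref{est} by compactness, and (ii) follows from (i).

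On $H_f\cap H_{f'}$, part (i) gives $|m_{\pm1}|>e^\delta$, and the formulas for the angles follow. Conversely, if $z_1=0$ or $|\arg z_1|\ge\pi/3$, then $|m_1|\ge c\sin(\pi/3)\ge\sqrt3$. So $\theta_f=\arg z_2$. If the point is in $H_f$, we get $|m_{-1}|\ge\sqrt3$ in the same way, and so $\theta_{f'}=\arg z_1$.
\end{proof}

Let $\Sigma$ be the closed region of the mirror disk $\{z_2=0\}$ bounded by the four rays from $v_0$ and $v_1$ that make the angle $\pi/3$ with $f$. The two sectors removed from the disk are disjoint, since $|m_1/m_0|\ge\sqrt3$ on one and $|m_0/m_1|\ge\sqrt3$ on the other. By Lemma \ref{adj}, $D\cap H_f$ consists of two faces
\[
\{z_1\in\Sigma,\ \theta_f=\pm\pi/3\},
\]
which meet along $\Sigma$ and are paired by $R_f$.

\begin{thm}\label{cc}
The representation $G_{p,3}\to\Gamma_p$ is faithful and convex cocompact, and $D$ is a fundamental domain for its action on $\hc\cup\Omega$.
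\end{thm}

\begin{proof}
The faces are connected and contain the sides of $P\subset D$, so $D$ is connected. Glue copies of $D$, indexed by $G_{p,3}$, using the face pairings, and call the result $U$. By Lemma \ref{adj}, the gluing is locally that of the wedge $|\theta_f|\le\pi/3$ under $\langle R_f\rangle$, or that of the set $|\arg z_1|,|\arg z_2|\le\pi/3$ under $\langle R_f,R_{f'}\rangle$. So the natural map $U\to\mathbb B$ is a local homeomorphism.

The quotient $U/G_{p,3}$ is compact, and the charts at its boundary points are charts of the closed ball. Hence the metric induced on the interior of $U$ is complete, and the interior maps isometrically onto $\hc$. It follows that $U$ embeds in $\mathbb B$ and that the representation is faithful and discrete. The action on $U$ is proper, so $U\subset\hc\cup\Omega$. The translates of $D$ are locally finite in $\hc\cup\Omega$ and cover $\hc$, so equality holds.
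\end{proof}

\subsection{The ideal boundary of the domain}
Put $D_\infty=D\cap S^3$. Its boundary $T$ is a torus made of one annulus for each side of $P$. Each annulus consists of two copies of $\Sigma$ glued along two \emph{mirror arcs}. Consecutive annuli meet in a circle, which at $v_0$ is
\[
q=\{\arg z_1=\pm\pi/3,\ \arg z_2=\pm\pi/3\}\cap S^3 .
\]
This circle consists of four arcs, whose endpoints lie alternately on the two mirrors. We call each of the four arcs a \emph{quarter turn}.

View $T$ as a circle bundle over $\partial P$ with these circles as fibers. Trivialize it over each side so that the mirror arcs are horizontal and the face pairing reflects each fiber. A path in $T$ then has a \emph{rotation}, its total displacement along the fibers, which we count in quarter turns.

\begin{prop}\label{twist}
The bundle structure extends to a homeomorphism $D_\infty\cong P\times S^1$. With suitable orientations, a loop in $T$ that covers $\partial P$ once is null-homotopic in $D_\infty$ if and only if its rotation is $p-4$.
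\end{prop}

\begin{proof}
Cut $\mathcal T=S^3\cap\bigcup H_f$ into $p$ parts according to the nearest vertex. By Lemma \ref{adj}(i), only consecutive parts meet, and they meet in a lune on the sphere $|m_j|=|m_{j+1}|$.

Undo the rotations of $z_2$ and $z_1$ that occur in $\theta_f$ and $\theta_{f'}$; they fix the real points. The part at $v_0$ then becomes the complement in $S^3$ of the open tetrahedron
\[
\tau=\{|\arg z_1|,|\arg z_2|<\pi/3\}\cap S^3
\]
and of the balls $\{|c-sz_1|<1\}$ and $\{|c-sz_2|<1\}$. The complement of $\tau$ is a ball that meets $\partial\hr$ in an unknotted arc. The other two balls remove half-ball neighborhoods of the endpoints of this arc. So $\mathcal T$ is a regular neighborhood of the unknot $\partial\hr$, with meridian $q$. Hence $D_\infty$ is a solid torus with longitude $q$. Its meridian is the loop that covers $\partial P$ once and has linking number zero with $\partial\hr$.

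Consider a loop made of one mirror arc for each side and one quarter turn for each vertex. Push it along the faces of $D$ toward $\partial P$, avoiding $\hr$. It becomes a copy of $\partial P$ displaced in the direction $i\nu$, where the real vector $\nu$ is tangent to each side and turns through a right angle at each vertex. Up to a fixed sign, the linking number is the winding number of $\nu$ in the tangent bundle of $P$. Choose the loop for which $\nu$ is the positively oriented tangent vector. Its rotation is $p$ and its winding number is $1$. Adding a fiber changes these numbers by $4$ and $1$. So winding number $0$ corresponds to rotation $p-4$.
\end{proof}

\section{Handlebodies around the limit set}\label{s:nest}

\subsection{Nets}
Let $N$ be a regular neighborhood of a trivalent graph without loops. A \emph{net} is a trivalent graph on $\partial N$ of the following form.
\begin{itemize}[-]
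\item At each vertex there are two disjoint tripods, each with one leg pointing along each of the three edges.
\item On the tube around an edge $e$ there are $k_e\ge2$ disjoint meridians, the \emph{rings}, each with four vertices.
\item Consecutive rings are joined by two arcs, and the first and last rings are joined to the tripods by their legs. We call all these edges \emph{longitudinal}. Around each ring, longitudinal edges leave alternately forward and backward.
\end{itemize}
The net, its faces, and meridian disks spanning the rings define a regular cell decomposition of $N$. We put the gate of $e$ between two consecutive rings, so that (S2) holds.

Suppose that the trivalent graph is itself a net on a surface. Then $\partial N$ has an outer side, the \emph{top}, and we can place the two tripods at each vertex on the top and on the bottom. The top line along $e$ joins the centers of the two top tripods. It is homotopic in the tube, relative to its endpoints, to a path in the net. The \emph{twist} $t_e$ is the signed number of ring edges in this path. Note that $t_e\equiv k_e \pmod 2$.

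\begin{prop}\label{model}
A homeomorphism of $S^3$ carries $\Lambda$ onto $\bigcap N_n$, where $(N_n)$ is a skeletal sequence in which every $K_n$ is given by a net. For $n\ge1$, every edge $e$ of the graph underlying $N_n$ satisfies $|t_e|\le k_e$.
\end{prop}

The rest of this section is the proof.

\subsection{Layers of the building}
Let $X$ be Bourdon's building \cite{Bou1}. It is obtained by gluing copies of $P$, the \emph{chambers}, in the same pattern as the copies of $D$. It is CAT$(-1)$ and its links are $K_{3,3}$. Let $Y_0$ be a vertex, and let $Y_{n+1}$ be the union of the chambers that meet $Y_n$. Define a trivalent graph $\mathcal G_n$ with one vertex for each edge of $X$ that leaves $Y_n$. Its edges are the chambers that meet $Y_n$ without lying in it.

By induction, $Y_n$ is convex, and each of these chambers meets it in a vertex or a side. Indeed, attach the chambers abstractly to $Y_n$, gluing them to each other only along the leaving edges. In the resulting complex each link is the whole of $K_{3,3}$, the star of a vertex, or an edge. These subgraphs are $\pi$-convex, so the map to $X$ is a local isometry. It is therefore an embedding with convex image \cite[II.4.14]{BH}.

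Consequently the part of $Y_{n+1}$ disjoint from $Y_n$ is a subdivision of $\mathcal G_n$. We call its edges \emph{outer edges}. Its vertices are \emph{branch vertices}, at the far ends of the leaving edges, and \emph{ring vertices}. A chamber has $p-4$ ring vertices if it meets $Y_n$ in a side, and $p-3$ if it meets $Y_n$ in a vertex.

\subsection{Cutting the domain of discontinuity}
In the unit sphere of $\mathbb C^2$, let $L\cong K_{3,3}$ be the join of the two triples
\[
a=(1,0),\quad a',a''=(\omega^{\pm1},0)\qquad\text{and}\qquad b=(0,1),\quad b',b''=(0,\omega^{\pm1}).
\]
The edge $(\omega^j\cos\varphi,\omega^k\sin\varphi)$ has the normal frame $(i\omega^j,0),(0,i\omega^k)$. The boundary of the exterior $E$ of $L$ consists of six pairs of pants and nine annuli. The coordinate circle through a vertex of $L$ meets its pair of pants in two \emph{poles}, and the three holes lie on the equator. The manifold $E$ is the union of nine rotated copies of $\bar\tau\cap E$. Each copy is the product of a disk with the meridian circle of its edge, and the four directions of the frame mark off the quarter turns.

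Divide $P$ into a smaller central polygon, $p$ rectangles along the sides, and $p$ corner regions. By Proposition \ref{twist}, this divides $\Omega$ into
\begin{itemize}[-]
\item a copy of $E$ for each vertex of $X$;
\item a product of a pair of pants with an interval for each edge, which matches poles with poles and holes with holes;
\item a solid torus for each chamber.
\end{itemize}
The rotation of a path along the boundary of a chamber is measured in the frames above.

Let $\Omega_n$ be the union of the parts that belong to cells of $Y_n$. We identify $\Omega_n$ with the exterior of a neighborhood $N_n$ of a copy of $\mathcal G_n$ in $S^3$, so that the circle fibers are the meridians of the edges. For $n=0$ the graph is $L$. Its exterior is a regular neighborhood of the dual join graph, and so is a handlebody.

Suppose this has been done for $n$. Adding the parts that belong to the leaving edges and to the new chambers only adds a collar to $\Omega_n$. Take the remaining parts of $\Omega_{n+1}$, and fill in an abstract neighborhood of $\mathcal G_{n+1}$ along $\partial\Omega_{n+1}$. Each outer edge contributes a disk times an interval. Each ring vertex contributes the complement in $S^3$ of a neighborhood of the edge $ab$. Each branch vertex contributes the complement of a neighborhood of the star of $a$. These last two are balls, and they are glued along disks in the pattern of the subdivided $\mathcal G_n$. The union is thus a handlebody with the same boundary and the same meridians as $N_n$. We identify it with $N_n$, which completes the induction.

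We next push $\mathcal G_{n+1}$ onto $\partial N_n$.

\emph{Branch vertices.} The ball contains the two tripods centered at $a'$ and $a''$. Slide $a'$ and $a''$ along their coordinate circle toward $a$, and let the legs move in the cones from $b,b',b''$ over this circle. The tripods land on the pair of pants of $a$, with centers at its poles. On the boundary, each leg has rotation zero. The direction of the push is constant in the frame of each leg.

\emph{Ring vertices.} Write $z=x+iy$ with $x,y\in\mathbb R^2$. The half-spheres on which the direction of $x$ is constant form an open book with binding $\{x=0\}$. Expanding the neighborhood of $ab$ radially in the pages, we may take our ball to be a cylinder between two pages, with axis $\{y=0\}$. The cycle $a'b'a''b''$ projects homeomorphically to the circle $|y|=\sqrt3/2$. The four legs are transverse to the pages, and on each of them $y$ points along a fixed coordinate half-axis. Pushing along the gradient of $|y|^2$ therefore gives one ring and four longitudinal arcs. On the boundary, each ring edge is a quarter turn and the legs have rotation zero.

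The gradient is proportional to $(iy_1,iy_2)$. In the frame of a leg it has constant direction. In the frame of a ring edge its direction is $\pm(\cos\varphi,\sin\varphi)$ for $0\le\varphi\le\pi/2$, so it makes a quarter turn.

In both cases the two strands that cross an outer edge are pushed along the equator toward the third hole. So the pushes agree on the gluing disks. Hence $\mathcal G_{n+1}$ is a net on $\partial N_n$, with one ring for each ring vertex, and the direction of the push is the top direction for $N_{n+1}$.

\subsection{The twists}
Let $e$ be an edge of $\mathcal G_{n+1}$, that is, a chamber. Its top line joins two poles and runs over the part of the chamber's boundary that is near $Y_{n+1}$. The path in the next net that defines $t_e$ joins the same poles, runs over the far part of the boundary, and has rotation $t_e$. The two paths are homotopic in the solid torus of the chamber. By Proposition \ref{twist}, their rotations differ by $\pm(p-4)$.

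If $e$ is longitudinal, the chamber meets $Y_{n+1}$ in a side and the top line has rotation $0$. So $|t_e|=p-4=k_e$. If $e$ is a ring edge, the chamber meets $Y_{n+1}$ in a vertex and the top line has rotation $\pm1$. So $|t_e|\le p-3=k_e$. In both cases $k_e\ge2$.

\subsection{Passing to the limit}
We are free to isotope $N_{n+1}$ in the interior of $N_n$. Put each gate at the midpoint of its edge, put two rings at $1/3$ and $2/3$ of the edge, and put any other rings in the outer thirds. If the neighborhoods are thin enough, the blocks of $N_n$ have diameter $O(2^{-n})$. We obtain a skeletal sequence and a homeomorphism $h\colon S^3\setminus Z\to\Omega$, where $Z=\bigcap N_n$ is nowhere dense.

Say that a cell of $X$ has \emph{level} $n$ if it first appears in $Y_n$. The level is comparable to the distance from $Y_0$. The part of $\Omega$ over a cell of level $n$ has exponentially small diameter, and so does its preimage under $h$.

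A block of $N_m$ and the block of $N_{m-1}$ containing it lie over cells at bounded distance in $X$. Summing a geometric series, we see that $h$ maps the complement of $Z$ in a block of $N_n$ to a set of exponentially small diameter. So $h$ extends continuously over $Z$.

Conversely, take two sequences in $\Omega$ that converge to the same point of $\Lambda$. The geodesics joining the corresponding cells leave every bounded subset of $X$. By hyperbolicity, each geodesic passes through a bounded number of cells at any given distance from $Y_0$. Summing again shows that $h^{-1}$ extends continuously over $\Lambda$. The two extensions are inverse to each other by density. This proves Proposition \ref{model}.\qed

\section{Recognizing the standard embedding}\label{s:rec}

\subsection{Simple pairs}
Let $V\subset B$ be compact $3$-manifolds, and let $Q$ and $W$ be the closures of $\partial B\setminus V$ and $B\setminus V$. The pair $(B,V)$ is \emph{simple} if $W$ is obtained from a collar $Q\times I$ by attaching $0$-handles and $1$-handles on its inner side.

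\begin{lem}\label{simple}\leavevmode
\begin{enumerate}[(i)]
\item If $(B,V)$ and $(V,V')$ are simple and $V'\cap\partial V\subset\partial B$, then $(B,V')$ is simple.
\item Simplicity is preserved by gluing boundary disks of $B$ in pairs, provided they meet $V$ in matching non-empty unions of interior disks.
\item Simplicity is preserved by cutting $W$ along a proper disk that meets $Q$ in one arc. It is also preserved by joining two simple pairs along disks that each meet $\partial Q$ in one arc.
\item In a skeletal sequence, let $V$ be obtained by cutting $N_n$ along a normal surface. Then $(V,V\cap N_{n+1})$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), stack the two collars. For (ii), a disk with $k\ge1$ holes is an outer annulus with $k-1$ bands. After the gluing, the annulus completes the collar and the bands become $1$-handles.

For (iii), surger the cocores of the $1$-handles along outermost arcs of the disk, on the side away from $Q$, until they miss the disk. The disk then lies in $Q\times I$ and is isotopic to a vertical one. In the second statement the two collars are glued along a vertical square.

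For (iv), the exterior of $N_{n+1}$ in $N_n$ consists of a collar of $\partial N_n$, a $0$-handle in each $3$-cell, and a $1$-handle through each $2$-cell. The normal surface splits the handles of the cells it meets lengthwise. The halves extend the collar over the cut.
\end{proof}

We use Waldhausen's theorem \cite{Wa}: a Heegaard splitting of $S^3$ is determined up to isotopy by its genus.

\begin{lem}\label{wald}
Let $(B,V)$ be simple, where $B$ is a ball and $V$ is a regular neighborhood of a graph and meets $\partial B$ in $k\ge1$ disks. Then $V$ is connected. If $(B',V')$ is another such pair of the same genus, every orientation-preserving homeomorphism $\partial B\to\partial B'$ that matches the disks extends to a homeomorphism of pairs.
\end{lem}

\begin{proof}
Both $Q$ and $W$ are connected, so the $0$-handles can be cancelled. The inner boundary of $W$ is then connected, and hence so is $V$.

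Take a circle on the inner side of $Q\times I$ that bounds a disk there containing the feet of all the $1$-handles. It bounds a proper disk in $W$ that cuts off these handles. It also bounds a disk in $\partial V$ containing the $k$ disks, and therefore a proper disk in $V$. The two proper disks form a sphere. Inside this sphere is a punctured Heegaard splitting of $S^3$, which is standard. Outside is a pair with no handles, which is a ball containing the cone on $k$ disks. Extend the given map by coning, and then match the standard handles.
\end{proof}

\subsection{The criterion}
We consider two conditions on a skeletal sequence.
\begin{enumerate}
\item[(C)] Let $d$ be a gate of a block of $N_n$. Some disk $d'$ parallel to $d$ cuts the block into balls $B_1,B_2$ such that, for some $m$, the set $d'\cap N_m$ is a non-empty union of gates and both pairs $(B_i,B_i\cap N_m)$ are simple.
\item[(V)] Let $V$ be a piece of $N_n$. Let $\alpha\subset F(V)$ be a finite system of disjoint arcs, each joining two different ends. Some iterated lift of $\alpha$ to $F(V\cap N_m)$ can be isotoped into the $1$-skeleton of $K_m$ so that its union with the ends of $V\cap N_m$ meets each cell in an empty or contractible set.
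\end{enumerate}

\begin{thm}\label{recog}
If two skeletal sequences satisfy {\rm(C)} and {\rm(V)}, then an orientation-preserving homeomorphism of $S^3$ carries the intersection of one onto the intersection of the other.
\end{thm}

Write $|\A|$ for the handlebody of a block system $\A$. We say that $\A'$ \emph{refines} $\A$ if
\begin{itemize}[-]
\item $|\A'|$ lies in the interior of $|\A|$;
\item each gate of $\A$ meets $|\A'|$ in a non-empty union of gates of $\A'$;
\item $(B,B\cap|\A'|)$ is simple for each block $B$ of $\A$.
\end{itemize}
By Lemma \ref{simple}, this relation is transitive and $N_{n+1}$ refines $N_n$. We call $\A$ \emph{adapted} to the sequence if some $N_n$ refines it. Then all later terms do as well.

Two operations clearly preserve adaptedness. We may \emph{delete} a gate between two distinct blocks, by Lemma \ref{simple}(ii). We may also \emph{drill} a gate $d$ into any number $k\ge1$ of gates. To do so, take $n$ large and choose $k$ disjoint disks in $d$ that cover $d\cap N_n$ and that each meet it. Then shrink the handlebody slightly, so that it meets $d$ only in these disks. The next proposition supplies a third operation.

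\begin{prop}\label{split}
Assume {\rm(C)} and {\rm(V)}. Let $B$ be a block of an adapted system, and let $\gamma\subset F(B)$ be a simple closed curve with ends of $B$ on both sides. Then $\gamma$ bounds a disk in $B$ that can be added as a gate, and the new system is adapted.
\end{prop}

\begin{proof}
Take $n$ so large that $(B,B\cap N_n)$ is simple and each block in the piece $B\cap N_n$ contains at most one end of that piece. This is possible by (S1) and (S2). Let $d_1,\dots,d_r$ be the ends on one side of $\gamma$.

Apply (C) to each $d_i$. Extend $d_i'$ across the collar of $\partial B$ to a disk $D_i$, which cuts off from $B$ a ball $B_i$ around $d_i$. Let $B'$ be the remaining ball. By Lemma \ref{simple}(i) and (ii), after increasing $n$ all the pairs $(B_i,B_i\cap N_n)$ and $(B',B'\cap N_n)$ are simple. Moreover, each $D_i$ meets $N_n$ in a non-empty union of gates.

Choose disjoint arcs $\beta_1,\dots,\beta_{r-1}$ in $\partial B'\setminus N_n$, where $\beta_i$ joins a gate in $D_i$ to a gate in $D_{i+1}$. We take them on the chosen side of $\gamma$, crossing $\bigcup\partial D_j$ only twice each. Extend them vertically across the collar, avoiding the handles. This gives disjoint rectangles that end in arcs $\alpha_i\subset F(B'\cap N_n)$. Apply (V) to these arcs, and prolong the rectangles through the successive lifts until they reach $N_m$.

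Let $B^+$ be the union of the $B_i$ with thin neighborhoods in $B'$ of the prolonged rectangles, and let $B^-$ be the closure of $B\setminus B^+$. The balls $B^\pm$ meet in a disk $\Delta$. Its boundary is isotopic to $\gamma$ in $\partial B\setminus N_m$, and we move it to $\gamma$ by an isotopy away from $N_m$.

The pair $(B^-,B^-\cap N_m)$ is obtained from $(B',B'\cap N_m)$ by cutting along the rectangles. The pair $(B^+,B^+\cap N_m)$ is obtained by joining the pairs $(B_i,B_i\cap N_m)$ with the neighborhoods of the rectangles. Each such neighborhood meets $N_m$ in a half-tube and has product complement. So both pairs are simple, by Lemma \ref{simple}(iii).

The surface $\Delta\cap N_m$ is obtained by banding the gates in the $D_i$ along the lifted arcs. The contractibility in (V) says that this surface, together with the ends of $B\cap N_m$, is normal for $K_m$. By Lemma \ref{simple}(iv) and (i), both pairs $(B^\pm,B^\pm\cap N_{m+1})$ are simple. Finally, slide $\Delta$ along the edges it crosses, so that it meets $N_{m+1}$ in gates.
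\end{proof}

\begin{lem}\label{disks}
Assume {\rm(C)} and {\rm(V)}. Let $V$ be a connected piece of an adapted system in which every block has at least two ends. Consider any other system of disks in $V$, disjoint from its ends, that cuts $V$ into balls with at least two ends each. After an isotopy of $V$ fixing the ends, these disks can replace the gates inside $V$, and the resulting system is adapted.
\end{lem}

\begin{proof}
No disk of either system has boundary that bounds a disk in $F(V)$. Otherwise it would cut off a tree of blocks, and some block would have only one end. Put the boundary curves in minimal position in $F(V)$, and remove the circles of intersection.

If the two systems still meet, take an outermost half-disk in a new disk. Surger the current gate $d$ along it, obtaining disks $d_1,d_2$ disjoint from the current gates. By minimality, their boundaries do not bound disks in $F(V)$. So Proposition \ref{split} lets us add them, up to isotopy. The disks $d,d_1,d_2$ now bound a block, and a different block lies on the other side of $d$. Delete $d$. This lowers the number of intersection arcs.

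When the systems have become disjoint, add all the new disks by Proposition \ref{split}, and then delete the old ones one at a time. The new disks already cut $V$ into balls, so each deletion joins two distinct blocks.
\end{proof}

\begin{prop}\label{realize}
Assume {\rm(C)} and {\rm(V)}. Let $\A$ be adapted, let $\A'$ refine $\A$, and suppose that all blocks of both systems have at least two ends. Then there is a homeomorphism of $S^3$ that is the identity outside $|\A|$, preserves each block of $\A$, and carries $\A'$ to an adapted system.
\end{prop}

\begin{proof}
Drill each gate of $\A$ into as many gates as $\A'$ has in it. For a block $B$ of $\A$, let $g$ be the genus of $B\cap|\A'|$. Split the shrunken block along a curve parallel to one of its ends, and drill the new gate into $g+1$ gates. We obtain an adapted system $\A''$ that refines $\A$ and in which $B\cap|\A''|$ has genus $g$.

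On each gate of $\A$, choose a homeomorphism that fixes the boundary and carries the gates of $\A'$ to those of $\A''$. By Lemma \ref{wald}, these maps extend over each block $B$, fixing $F(B)$ and carrying $B\cap|\A'|$ to $B\cap|\A''|$. Now apply Lemma \ref{disks} to the pieces $B\cap|\A''|$, and extend the isotopies to the blocks $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recog}]
Call the sequences $(N_n)$ and $(N_n')$. Each $N_n$ has a handlebody as its exterior, by (S1) and Lemma \ref{simple}(iv), and its genus tends to infinity. Choose $\A_0=N_n$ of genus at least that of $N_0'$. Drill a gate of $N_0'$ until the genera agree; the exterior remains a handlebody. By Waldhausen's theorem and Lemma \ref{disks}, there is an orientation-preserving homeomorphism $h_0$ of $S^3$ such that $h_0\A_0$ is adapted to $(N_n')$.

Suppose that $\A_k$ is adapted to $(N_n)$ and $h_k\A_k$ is adapted to $(N'_n)$. If $k$ is even, let $\A_{k+1}$ be a term $N_n$ that refines $\A_k$ and has blocks of diameter less than $1/(k+1)$. By Proposition \ref{realize}, we can change $h_k$ to a homeomorphism $h_{k+1}$ for which $h_{k+1}\A_{k+1}$ is adapted to $(N'_n)$. If $k$ is odd, exchange the roles of the two sequences.

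In either case $h_{k+1}$ agrees with $h_k$ outside $|\A_k|$, and $h_{k+1}(B)=h_k(B)$ for every block $B$ of $\A_k$. The blocks of both $\A_k$ and $h_k\A_k$ have diameters tending to zero. Hence $h_k$ and $h_k^{-1}$ converge uniformly. The limit is an orientation-preserving homeomorphism that carries $\bigcap|\A_k|=\bigcap N_n$ onto $\bigcap N_n'$.
\end{proof}

\section{The limit set is the standard Menger curve}\label{s:proof}

\subsection{The sequence of nets}

\begin{prop}\label{nets}
A skeletal sequence of nets with $|t_e|\le k_e$ satisfies {\rm(C)} and {\rm(V)}.
\end{prop}

\begin{proof}
For (C), take $d'$ just beyond the ring next to $d$. Together with the gates it forms a normal surface, so Lemma \ref{simple}(iv) applies.

For (V), lift the arcs once, and tighten them on the top of the neighborhood so that they follow edge paths without backtracking. The \emph{weight} of an edge is the number of strands that run along it. We will take further lifts until all the weights are at most one.

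\emph{Routing the strands.} At a vertex, the strands form three bundles, one at each corner. From each bundle we may slide any number of the strands nearest to the corner around the side of the block, onto the bottom tripod. The other strands follow the top tripod.

Let $e$ have weight $w$. Since $|t_e|\le k_e$ and the parities agree, the top line is homotopic to a path that uses exactly one edge of each ring. In the universal cover of the tube, number the strands periodically by $\mathbb Z$, with $1,\dots,w$ along the top line from left to right. At each longitudinal level, a \emph{state} $(\mu,\nu)$ assigns the strands $\mu+1,\dots,w-\nu$ to the edge of that path. It assigns the strands $w-\nu+1,\dots,w+\mu$ to the next edge on the right. The two longitudinal edges then have weights
\begin{equation}\label{long}
w-\mu-\nu\quad\text{and}\quad \mu+\nu .
\end{equation}
At the first and last levels, $\mu$ and $\nu$ are the numbers of strands sent down around the left and right corners. The intermediate states can be chosen freely.

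Across a ring, join the strands in order. Suppose the state changes from $(\mu,\nu)$ to $(\mu',\nu')$ and the chosen path turns to the right. Counting the strands that have entered and left the ring shows that its four edges have, in cyclic order, the weights
\begin{equation}\label{ring}
|w-\nu-\mu'|,\qquad|\nu-\nu'|,\qquad\mu+\nu',\qquad|\mu-\mu'| .
\end{equation}
For a left turn, exchange $\mu$ with $\nu$ and $\mu'$ with $\nu'$. The routed arcs are disjoint, have no backtracking, and are isotopic to the original ones. So they define a lift. On an edge that runs into an end of the piece, we always keep the state constant.

\emph{Largest weight at least three.} From a bundle of $u$ strands, send $\lfloor u/2\rfloor$ down. On an edge of weight $w\ge3$, the first and last states satisfy $1\le\mu+\nu\le w/2$. Use the state $(1,1)$ at all the intermediate levels; there is at least one such level because $k_e\ge2$. All the numbers in \eqref{long} and \eqref{ring} are then less than $w$. On an edge of weight $w\le2$, keep the first state until the last ring, which gives weights at most $2$. So the largest weight drops, and we may assume that it is at most two.

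\emph{Largest weight two.} Call an edge of weight two \emph{double}. At each vertex on a double edge send exactly one strand down, and elsewhere send none. On a double edge keep the first state until the last ring. On an edge of weight one use the intermediate state $(0,0)$; it then produces only weights at most one. We perform this step three times.

After the first step, no vertex lies on three double edges. Indeed, each tripod carries at most two strands, and the second and fourth numbers in \eqref{ring} are at most one.

In the second step, every state on a double edge is therefore $(1,0)$ or $(0,1)$. The resulting longitudinal edges have weight one. New double edges can only come from the first and third numbers in \eqref{ring}. So no two of them are adjacent, and none runs into an end.

In the third step, the two strands of a double edge diverge at both of its vertices. Send the left strand down at both. The state is constantly $(1,0)$, and all the new weights are at most one.

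\emph{Conclusion.} The arcs now follow disjoint embedded paths. Route them once more, with all states $(0,0)$. They then use only top tripods, and just one edge of each ring they meet. Their union with the ends meets a cell in nothing, a vertex, a path, part of an end, or part of an end with a path attached. This proves (V).
\end{proof}

\subsection{The Menger sponge}

\begin{prop}\label{sponge}
The sponge $\M$ is the intersection of a skeletal sequence that satisfies {\rm(C)} and {\rm(V)}.
\end{prop}

\begin{proof}
The polyhedron $M_{n+1}$ is a regular neighborhood in $M_n$ of the $1$-skeleton of its cubical decomposition. For $n\ge1$, let $N_n$ be a very thin neighborhood of $M_n$, with the cubical decomposition transferred to it. We start the indexing at $n=1$.

Each edge of $M_{n-1}$ gives a \emph{beam} of $M_n$, which is one cube long. The gate of this edge is the middle cross-section of the beam. A cube of $M_n$ meets at most one gate, and it meets it in a middle square. The exterior of $N_1$ is a handlebody. So (S1)--(S3) hold, and $\bigcap N_n=\M$.

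For (C), let $d$ be the gate of a beam. Let $d'$ be the parallel cross-section at a distance of one third of the beam's length, on the side of the given block. It runs through the middle of the last layer of small cubes of the beam. The two balls $B_i$ form simple pairs with $N_{n+1}$, as in the proof of Lemma \ref{simple}(iv). The only difference is that $d'$ cuts across the $1$-handles through the end squares of the beam. Each half of such a handle is a collar on a disk in $d'$, attached by a $1$-handle. The surface $d'\cap N_{n+1}$ is a union of middle squares of $K_{n+1}$, and together with the ends of the block it is normal. Hence the pairs $(B_i,B_i\cap N_{n+2})$ are simple, and $d'\cap N_{n+2}$ is a union of gates.

For (V), identify each square of $\partial M_n$ with $[0,1]^2$. Consider the horizontal and vertical lines through the endpoints of the intervals in the $k$-th stage of the middle-thirds Cantor set. They lie in $\M\cap\partial M_m$ for every $m\ge n$. They form a grid on $\partial M_n$ with $2^{k+1}$ lines in each direction in each square. After a symmetric change of coordinates on $[0,1]$, this grid is uniform and as fine as we like. So any system of disjoint arcs can be isotoped into such a grid, meeting the ends perpendicularly.

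These grid paths serve as their own lifts at all later stages. For large $m$ they are edge paths in $K_m$ made of long straight segments, and non-consecutive segments are far apart. A cube then meets them in at most a vertex, an edge, or two consecutive edges. A cube that meets both an arc and an end contains the last half-edge of the arc. This gives (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{cc}. By Propositions \ref{model}, \ref{nets} and \ref{sponge} and Theorem \ref{recog}, a homeomorphism of $S^3$ carries $\Lambda$ onto $\M$. The sponge has a plane of symmetry, so we may assume that this homeomorphism preserves orientation. Every orientation-preserving homeomorphism of $S^3$ is isotopic to the identity \cite{Fi}.
\end{proof}

\section{Further questions}\label{s:q}

On longitudinal edges, the inequality $|t_e|\le k_e$ is an equality for every $p$. Our argument therefore says nothing about nets that are twisted much more strongly, and we do not know whether they can give a knotted Menger curve.

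It is also natural to ask whether some convex cocompact subgroup of $\mathbf{PU}(2,1)$ has a knotted Menger curve as its limit set. Polygon groups generated by reflections of order greater than three are the first cases to examine.

\end{document}
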